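\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ed{\mathrm{d}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\Lie{\mathcal L}
\def\p{\partial}
\def\bp{\bar\partial}
\def\bD{\bar D}
\def\ad{\operatorname{ad}}
\def\fs{\mathfrak s}
\def\fsl{\mathfrak{sl}}
\def\tD{\mathscr D}
\def\tL{\mathscr L}
\def\tS{\mathscr S}
\def\tT{\mathscr T}
\def\tN{\mathscr N}

\title[B\"acklund transformations of $f$-Gordon equations]
{B\"acklund transformations of $f$-Gordon equations in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

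\begin{document}
\maketitle

\begin{abstract}
We determine which pairs of analytic equations $u_{xy}=f(u)$ are related by a B\"acklund
transformation, with no restriction on its rank, its order, or its effect on the independent
variables. The linear, Liouville, sine-Gordon and Tzitz\'eica equations form exactly four
B\"acklund classes. For every other $f$, each irreducible integrable extension is generated by the
potentials of the three classical conservation laws. Such an equation has no nontrivial
auto-B\"acklund transformation and no non-abelian Lax pair, and every system B\"acklund-related to
it is a symmetry reduction of one explicit system.
\end{abstract}

\section{Introduction}

The best-known B\"acklund transformations belong to the Liouville, sine-Gordon and Tzitz\'eica
equations (see \cite{RS}). All three are \emph{$f$-Gordon equations}
\begin{equation}\label{fG}
 u_{xy}=f(u),
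\end{equation}
and so are the $\phi^4$ and double sine-Gordon equations, for which no comparable transformation
has been found. Deciding for which $f$ one exists is the model case of the problem of determining
which pairs of PDEs are B\"acklund-related. In the 1970s, McLaughlin and Scott \cite{MS}, Dodd and
Bullough \cite{DB} and Shadwick \cite{Sh} examined first-order transformations of prescribed
forms and were led to the condition $f''=kf$. That condition misses the Tzitz\'eica equation,
whose transformation has rank $2$. Thus a negative answer in one rank leaves the question open.

Later work, much of it based on Cartan's method of equivalence, has enlarged the classes of
transformations that can be treated. Clelland and Ivey characterized the Monge-Amp\`ere equations
related to the wave equation in rank $1$ \cite{CI09}, and they classified the quasilinear
autonomous rank $1$ transformations between $f$-Gordon equations \cite{CI13}. First-order
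differential substitutions into \eqref{fG} are classified in \cite{KPZ}. Anderson and Fels
\cite{AF12,AF15} constructed transformations of higher rank by symmetry reduction. Hu bounded the
generality of generic rank $1$ transformations \cite{Hu1} and began the study of rank $2$
\cite{Hu2}, where the calculations are already very large. For scalar \emph{evolution} equations,
Igonin \cite{Ig} and Igonin and Manno \cite{IM} obtained non-existence results that hold in all
ranks. For \eqref{fG}, the functions $f$ that allow a higher symmetry were found by Zhiber and
Shabat \cite{ZS}, and the Painlev\'e test selects the same nonlinear equations among sums of
exponentials \cite{CMOR}. Neither result excludes a B\"acklund transformation or a Lax pair for
the other equations.

The objective of this article is to settle the question for \eqref{fG}, with $f$ analytic, in all
ranks and all orders. In Section \ref{SecDef} we divide the equations into five types:
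$\tD$ (wave and Liouville), $\tL$ (linear with a mass term), $\tS$ (sine-Gordon),
$\tT$ (Tzitz\'eica) and $\tN$ (all others).

For Type $\tN$, we find all integrable extensions (Theorem \ref{ThmExt}). With $F'=f$, every
irreducible one is a quotient of the rank $3$ extension defined by
\begin{equation}\label{Airy}
 \Pi_{xx}=\tfrac12u_x^2,\qquad \Pi_{xy}=F(u),\qquad \Pi_{yy}=\tfrac12u_y^2 .
\end{equation}
In particular, every matrix Lax pair is gauge equivalent to an abelian one (Corollary
\ref{CorLax}). Every irreducible B\"acklund transformation to another $f$-Gordon equation is an
affine change of $x,y,u$ (Theorem \ref{ThmRigid}). Every system that is B\"acklund-related to
\eqref{fG}, whether or not it is Monge-Amp\`ere, is a quotient of \eqref{Airy} by a subalgebra of
a Lie algebra of dimension at most $7$ (Theorem \ref{ThmQuot}).

For the other types, we show that each forms exactly one B\"acklund class (Theorem
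\ref{ThmTypes}). For instance, no transformation of any rank relates the sine-Gordon equation to
the Tzitz\'eica equation. Altogether, \eqref{fG} has a nontrivial auto-B\"acklund transformation
if and only if it is linear or is equivalent to the Liouville, sine-Gordon or Tzitz\'eica equation
(Corollary \ref{CorAuto}).

The proof has two parts. First, dividing repeatedly by symmetries reduces any extension to a normal
form described by three vector fields on a finite-dimensional manifold (Section \ref{SecRed}).
Second, such vector fields satisfy a polynomial identity, and this identity is violated when $f$ is
of Type $\tN$ (Section \ref{SecTriple}). Several ingredients are borrowed. Lowering the order
through central extensions is Igonin's strategy \cite{Ig}, and our field $V$ is Marvan's
characteristic element \cite{Ma}. Describing extensions by Lie algebras goes back to Wahlquist and
Estabrook \cite{WE}. Finley \cite{Fi} met a contragredient algebra of infinite growth in this way
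and raised the question of realizing it by vector fields. We also use Kac's local Lie algebras
\cite{Kac} and the characteristic Lie algebra of \cite{LSS}, whose growth in the integrable cases
is computed in \cite{Mi}. The one substantial result that we quote is the theorem of Zhiber and
Shabat. No machine calculation is needed.

\section{B\"acklund Transformations}\label{SecDef}

We work in the holomorphic category; real-analytic equations, including $\Delta u=f(u)$, are
covered by complexification. Our manifolds may have countably many coordinates, but each function
and each open set involves only finitely many. All statements are local and concern generic points.
That is, domains are connected and may be shrunk finitely many times. Linear algebra on forms and
vector fields is done over the meromorphic functions.

\begin{Def}
A \emph{system} is a manifold with an involutive field of $2$-planes. An \emph{(integrable)
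extension} of rank $r<\infty$ of a system $\E$ is a map of systems $\pi:N\to\E$ that is locally the
projection $\E\times\C^r\to\E$ and sends planes isomorphically to planes. A \emph{morphism} between
two extensions of $\E$ is a map over $\E$ that preserves the planes.
\end{Def}

\begin{Def}
A \emph{B\"acklund transformation} relating $\E$ and $\tilde\E$ is a system $N$ with two extensions
$\pi:N\to\E$ and $\tilde\pi:N\to\tilde\E$, whose ranks need not be equal.
\end{Def}

The infinite prolongation of a PDE in two independent variables is a system, and extensions are
the finite-dimensional coverings of \cite{KV}. An integrable extension, in the sense of \cite{Hu2},
of a Monge-Amp\`ere system or of any of its prolongations gives an extension in our sense upon
prolongation. Hence the B\"acklund transformations of \cite{Hu2} are included.

\begin{Def}
A \emph{first integral} is a function whose differential vanishes on the planes. We call $N$
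\emph{irreducible} if all its local first integrals are constant. A \emph{vertical symmetry} of an
extension is a vector field tangent to the fibres that preserves the plane field.
\end{Def}

We will see in Lemma \ref{Leaves} that a reducible extension of \eqref{fG} is just a family of
irreducible ones.

\subsection{$f$-Gordon equations}
The system $\E_f$ associated to \eqref{fG} has coordinates $x,y$, $u=u_0=\bar u_0$ and
$u_k=\p_x^ku$, $\bar u_k=\p_y^ku$ $(k\ge1)$. Its planes are spanned by the commuting total
derivatives $D$ and $\bD$ with respect to $x$ and $y$. On an extension $N$, with fibre coordinates
$w$, we use the same letters for their lifts. The lifts differ from the original fields by vertical
fields $A$ and $B$. Every statement below has a mirror image in which barred and unbarred symbols,
and $x$ and $y$, are exchanged.

For a function $\varphi$ put $\delta\varphi=\ed\varphi-(D\varphi)\ed x-(\bD\varphi)\ed y$, and let
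$\theta_k=\delta u_k$. The forms $\delta\varphi$ span the space of \emph{contact forms}, and
$\delta$ commutes with the Lie derivatives $\Lie_D$ and $\Lie_{\bD}$.

\begin{Def}
We say that $f$, or $\E_f$, is of
\begin{itemize}
\item \emph{Type $\tD$}, if $f=c\,e^{ku}$ with $c,k\in\C$;
\item \emph{Type $\tL$}, if $f=c_1u+c_2$ with $c_1\ne0$;
\item \emph{Type $\tS$}, if $f=c_1e^{ku}+c_2e^{-ku}$ with $kc_1c_2\ne0$;
\item \emph{Type $\tT$}, if $f=c_1e^{ku}+c_2e^{-2ku}$ with $kc_1c_2\ne0$;
\item \emph{Type $\tN$}, otherwise.
\end{itemize}
\end{Def}

We use the following special case of the classification in \cite{ZS} (see also \cite{Ib}).

\begin{theorem}[Zhiber--Shabat]\label{ZSthm}
If $D\bD\psi=f'(u)\psi$ has a polynomial solution $\psi(u_1,\ldots,u_n)$ with $n\ge2$ and
$\p\psi/\p u_n\neq0$, then $f$ is not of Type $\tN$.
\end{theorem}

\subsection{The Airy extension}
A \emph{conservation law} on $N$ is a form $\omega=\omega_1\ed x+\omega_2\ed y$ with
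$\bD\omega_1=D\omega_2$. It defines a rank $1$ extension $N_\omega=N\times\C$ by $Dt=\omega_1$,
$\bD t=\omega_2$. It is \emph{exact} if these equations are solved by a function $t$ on $N$.

The conservation laws of energy, momentum and Lorentz momentum define a rank $3$ extension
$\A=\A_f$ of $\E_f$, with fibre coordinates $P,Q,R$:
\begin{equation}\label{PQR}
\begin{aligned}
 DP&=\tfrac12u_1^2, & DQ&=F, & DR&=xDP+yDQ,\\
 \bD P&=F, & \bD Q&=\tfrac12\bar u_1^2, & \bD R&=x\bD P+y\bD Q .
\end{aligned}
\end{equation}
The function $\Pi=xP+yQ-R$ satisfies $D\Pi=P$ and $\bD\Pi=Q$, hence \eqref{Airy}. It is an Airy
stress function for the energy-momentum tensor, so we call $\A$ the \emph{Airy extension}.

\section{Canonical Vector Fields and Structure Reduction}\label{SecRed}

Let $N$ be an extension of $\E_f$. When $k$ exceeds the orders of $A$ and $B$, we have
$[\p/\p u_{k+1},D]=\p/\p u_k$. Hence there are unique vector fields $\p_k$ $(k\ge0)$ on $N$ with
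\begin{equation}\label{lifts}
 \p_k=\p/\p u_k\quad(k\text{ large}),\qquad \p_k=[\p_{k+1},D].
\end{equation}
They project to the fields $\p/\p u_k$ on $\E_f$. Define $\bp_k$ likewise, and put
\[
 V=\p_0-\bp_0,\qquad \Omega_{jk}=[\p_j,\p_k],\qquad \bar\Omega_{jk}=[\bp_j,\bp_k].
\]
These fields are vertical, and only finitely many of them are nonzero. By descending induction in
\eqref{lifts}, vertical symmetries commute with all $\p_k,\bp_k$, and morphisms carry $\p_k,\bp_k$
to $\p_k,\bp_k$.

\begin{Def}
The \emph{level} of $N$ is the largest $j+k$ for which $\Omega_{jk}$ or $\bar\Omega_{jk}$ is
nonzero. It is $0$ if they all vanish.
\end{Def}

\begin{lemma}\label{Brackets}
Let $c_{kj}=\p(D^{j-1}f)/\p u_k$ for $j>k\geq 0$. For all $j,k\ge0$,
\begin{align}
 [\p_k,\bD]&=\textstyle\sum_{l>k}c_{kl}\,\p_l,\label{B1}\\
 [\p_j,\bp_k]&=0,\label{B2}\\
 [\Omega_{jk},\bD]&=\textstyle\sum_{l>j}c_{jl}\,\Omega_{lk}+\sum_{l>k}c_{kl}\,\Omega_{jl},\label{B3}\\
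 [\p_k,V]&=\Omega_{k0},\qquad [[V,D],\bD]=f'V.\label{B4}
\end{align}
\end{lemma}

\emph{Proof.} Equation \eqref{B1} holds on $\E_f$, and on $N$ for large $k$. Bracket the equation
for $k+1$ with $D$. This expresses $[\p_k,\bD]$ as a combination of the $\p_l$, whose coefficients
can be read off on $\E_f$. So \eqref{B1} holds for all $k$.

The operator $\bD$ does not raise the order in the variables $u_i$. So \eqref{B2} holds for all $k$
once $j$ exceeds the orders of $A$ and $B$. If it holds for $j+1$, then
$[\p_j,\bp_k]=[\p_{j+1},[D,\bp_k]]$. This vanishes by the mirror image of \eqref{B1}, whose
coefficients involve only $u$ and the $\bar u_i$.

The Jacobi identity and \eqref{B1} give \eqref{B3}, because $\p_jc_{kl}=\p_kc_{jl}$. The first
part of \eqref{B4} follows from \eqref{B2}. Finally, $c_{0l}=D^{l-1}f'$, so bracketing \eqref{B1}
for $k=0$ with $D$ gives $[[\p_0,D],\bD]=f'\p_0$. The same equation holds for $\bp_0$. \qed

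\begin{lemma}\label{Leaves}
Let $\Delta$ be the distribution spanned by $D,\bD,\p_k,\bp_k$ and their iterated brackets.
\begin{enumerate}[\rm(i)]
\item $\Delta$ is tangent to a foliation whose leaves are irreducible extensions of $\E_f$ and are
the common level sets of the first integrals. In particular, $N$ is irreducible if and only if
$\Delta=TN$.
\item A morphism into an irreducible extension is a submersion.
\item If $V=0$, then the leaves have rank $0$.
\end{enumerate}
\end{lemma}

\emph{Proof.} The distribution $\Delta$ projects onto $T\E_f$ and contains $\p/\p u_k$ and
$\p/\p\bar u_k$ for large $k$. So its annihilator is spanned by finitely many $1$-forms in
finitely many variables, and the Frobenius theorem applies. By \eqref{lifts}, $\Delta$ annihilates
every first integral. This proves (i). A morphism maps $\Delta$ onto $\Delta$, which gives (ii).

If $V=0$, then $\Omega_{j0}=0$ for all $j$ by \eqref{B4}. We have
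$[\Omega_{j+1,k},D]=\Omega_{jk}+\Omega_{j+1,k-1}$ for $k\geq 1$. Ascending induction on $k$ and
descending induction on $j$ show that all $\Omega_{jk}$ vanish, and likewise all $\bar\Omega_{jk}$.
Since $\p_0=\bp_0$, Lemma \ref{Brackets} now shows that $D,\bD,\p_k,\bp_k$ already span an
involutive distribution. \qed
\vskip 2mm

In particular, a generic leaf of a B\"acklund transformation between two $f$-Gordon equations is an
irreducible B\"acklund transformation between them.

On $\A$ we have $\p_k=\p/\p u_k$ for $k\ge1$, and
\begin{equation}\label{onA}
 \p_0=\p_u+u_1\zeta,\quad \bp_0=\p_u+\bar u_1\bar\zeta,\qquad
 \zeta=\p_P+x\p_R,\quad \bar\zeta=\p_Q+y\p_R .
\end{equation}
Thus $\Omega_{10}=\zeta$, $\bar\Omega_{10}=\bar\zeta$ and $[D,\zeta]=\p_R$. It follows that $\A$ is
irreducible of level $1$.

\subsection{Characteristic invariants}\label{SecChar}
Translate $u$ so that $f$ is defined at $0$. For a power series $\varphi(u)$, possibly formal, let
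$\M(\varphi)$ be the span over $\C$ of $\varphi,\varphi',\varphi'',\ldots$. If $\dim\M(\varphi)>m$,
then $\M(\varphi)$ contains elements
\begin{equation}\label{jets}
 \varphi_i=u^i+O(u^{m+1})\qquad(0\le i\le m).
\end{equation}
Indeed, a linear relation among the first $m+1$ Taylor coefficients, valid on all of $\M(\varphi)$,
is a differential equation for $\varphi$ of order at most $m$ with constant coefficients. Note that
$f$ is of Type $\tD$ exactly when $\dim\M(f)\le1$.

Put
\[
 X_\varphi=\sum_{k\ge1}D^{k-1}(\varphi)\frac{\p}{\p u_k},\qquad Z_\varphi=X_\varphi|_{u=0}.
\]
Give $u_k$ weight $k$. Then $Z_\varphi$ is a polynomial vector field that lowers weights by $1$.
If we identify $(u_1,u_2,\ldots)$ with the series $U(x)=\sum_{k\geq1} u_kx^k/k!$, then $Z_\varphi$
is the field $U\mapsto\int_0^x\varphi(U)$. Given $\varphi_0,\varphi_1$ as in \eqref{jets}, define
\[
 Y_1=Z_{\varphi_0},\qquad Y_{k+1}=[Y_k,Z_{\varphi_1}].
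\]
The field $Z_{\varphi_1}$ vanishes at $U=0$, and its linear part there is $\int_0^x$. Hence
$Y_k(0)=x^k/k!$. As $Y_k$ lowers weights by $k$,
\begin{equation}\label{Yk}
 Y_k=\frac{\p}{\p u_k}+\sum_{j>k}(\text{polynomial})\frac{\p}{\p u_j}.
\end{equation}

\begin{lemma}\label{LocalInv}
Suppose that $f$ is not of Type $\tD$, and let $I$ be a function on $\E_f$. If $\bD I$ is a
polynomial in $y,u_1,u_2,\ldots$ with coefficients depending on $x,u$, then $I$ is a polynomial in
$y,u_1,u_2,\ldots$ with coefficients depending on $x$. If $\bD I=0$, then $I=I(x)$.
\end{lemma}

\emph{Proof.} If $I$ involved some $\bar u_k$ with $k\ge0$ maximal, then $\bD I$ would involve
$\bar u_{k+1}$. So it does not, and $\bD I=(\p_y+X_f)I$. Differentiate repeatedly in $u$ and set
$u=0$. We find that for each $\varphi\in\M(f)$ there is a constant $c$ such that
$(c\,\p_y+Z_\varphi)I$ is a polynomial. These operators preserve polynomials, and $\p_y$ drops out
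of their brackets. Hence $Y_kI$ is a polynomial for $k\ge2$, and by \eqref{Yk} so is
$\p I/\p u_k$. Then $I_y+f(u)I_{u_1}$ is a polynomial for every $u$. Since $f$ is not constant,
$I_y$ and $I_{u_1}$ are polynomials. This proves the first claim. The second is proved in the same
way, with `zero' in place of `a polynomial'. \qed

\begin{lemma}\label{Inv}
Suppose that $f$ is not of Type $\tD$ and that $N$ is irreducible. Then every function $I$ on $N$
with $\bD I=0$ is a function of $x$.
\end{lemma}

\emph{Proof.} Call such functions invariants. They are preserved by $D$, and by the mirror image
of \eqref{lifts} they are annihilated by all $\bp_k$. Suppose that they are also annihilated by all
$\p_k$. The fields annihilating all invariants form a Lie algebra that is normalized by $D$ and
contains $\bD,\p_k,\bp_k$. Together with $D$, it spans $\Delta=TN$. Since $x$ is an invariant, the
conclusion follows.

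Suppose instead that $\p_kI\ne0$ for some invariant $I$, with $k$ maximal. By \eqref{lifts}, $k+m$
is the largest $j$ with $\p_jD^mI\ne0$. So the forms $\delta D^mI$ $(m\ge0)$ span an
infinite-dimensional space, which is $\Lie_{\bD}$-stable and annihilates all $\bp_j$. The span of
the contact forms of $\E_f$ has finite codimension among those of $N$. Intersecting, we obtain a
nonzero $\Lie_{\bD}$-stable subspace of $\operatorname{span}(\theta_1,\theta_2,\ldots)$.

The largest such subspace $T$ consists of the forms $\sum_{k\geq 1} a_k\theta_k$ that annihilate
the fields $(\ad\bD)^j\p_u$ $(j\ge0)$ of $\E_f$. These are linear equations for the $a_k$, whose
coefficients are functions on $\E_f$ independent of $x,y$. Let
$\vartheta=\theta_n+a_{n-1}\theta_{n-1}+\cdots$ be an element of $T$ with $n$ minimal, and put
$a_0=0$. It is unique, so the $a_k$ are also functions on $\E_f$ independent of $x,y$.

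Now $\Lie_{\bD}\theta_k=\sum_{j<k}c_{jk}\theta_j$ with $c_{k-1,k}=f'$. By minimality,
$\Lie_{\bD}\vartheta=0$, whence $\bD a_{n-1}=-f'$. By Lemma \ref{LocalInv}, $a_{n-1}$ is a
polynomial in $u_1,u_2,\ldots$ with constant coefficients. Setting $u_1=u_2=\cdots=0$ shows that
$f'$ is a constant multiple of $f$, a contradiction. \qed

\subsection{Reduction to level zero}

\begin{lemma}\label{Central}
Suppose that $f$ is not of Type $\tD$ and that $N$ is irreducible. Let $\eta\ne0$ be a vertical
field commuting with $D$ or with $\bD$. Then $N$ has a nonzero vertical symmetry that commutes with
every vertical symmetry commuting with $\eta$. In particular, if $N$ has positive level, then it
has a nonzero vertical symmetry that commutes with all vertical symmetries.
\end{lemma}

\emph{Proof.} Say $[\bD,\eta]=0$. The vertical fields $\eta_k=(\ad D)^k\eta$ commute with $\bD$.
Let $\eta_m=\sum_{k<m}c_k\eta_k$ be the first linear relation among them. Bracketing with $\bD$
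gives $\bD c_k=0$, so $c_k=c_k(x)$ by Lemma \ref{Inv}. By solving a linear ODE in $x$, we find a
nonzero field $\sum_{k<m}\gamma_k(x)\eta_k$ that commutes with $D$. This is the required symmetry.
For the last claim, take for $\eta$ a nonzero $\Omega_{jk}$ or $\bar\Omega_{jk}$ with $j+k$
maximal, and use \eqref{B3}. \qed
\vskip 2mm

If $z\ne0$ is a vertical symmetry, choose fibre coordinates in which $z=\p_t$. Forgetting $t$ gives
an extension $N/z$ of rank one less, and $N=(N/z)_\omega$ for a conservation law $\omega$ on $N/z$.
If $N$ is irreducible, then so is $N/z$. Repeating this step, we eventually reach level zero.

\begin{lemma}\label{Normal}
If $N$ has level $0$, then there are fibre coordinates $w$ in which $h:=V$ is a vector field on
$W=\{(x,y,w)\}$ and
\begin{equation}\label{NF}
 \p_x+A=a+u_1h,\qquad \p_y+B=b(u).
\end{equation}
Here $a$ and $b(u)$ are vector fields on $W$, the latter depending on $u$ as a parameter, and
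\begin{equation}\label{NFrel}
 b'(u)=-[h,b(u)],\qquad [a,b(u)]=f(u)h.
\end{equation}
Conversely, \eqref{NF} defines an extension with $V=h$ whenever \eqref{NFrel} holds.
\end{lemma}

\emph{Proof.} All the fields $\p_j,\bp_k$ commute. Choose $w$ constant along $\p_j$ $(j\ge1)$ and
$\bp_k$ $(k\ge0)$. Then these become coordinate fields, and $\p_0=\p_u+h$ with $h$ independent of
all $u_j,\bar u_k$. Take the vertical components of \eqref{lifts}, \eqref{B1} and their mirror
images. They show that $A-u_1h$ involves only $x,y,w$, that $B$ involves only $x,y,u,w$, and that
$[\p_u+h,\p_y+B]=0$. Finally, the vertical part of $[D,\bD]$ is $[a,b]+u_1(b'+[h,b])-fh$. \qed

\section{Triples}\label{SecTriple}

\begin{Def}
Given elements $h\ne0$, $a$, $b$ of a complex Lie algebra, put $a_i=(\ad h)^ia$ and
$b_j=(-\ad h)^jb$. We call $(h,a,b)$ a \emph{triple} if there are constants $\phi_j$ with
$[a_i,b_j]=\phi_{i+j}h$ for all $i,j\geq 0$. Its \emph{symbol} is the formal series
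$\phi(u)=\sum\phi_ju^j/j!$.
\end{Def}

By the Jacobi identity, it suffices to check the condition for $i=0$, or for $j=0$. So if $h\ne0$
in Lemma \ref{Normal}, then $(h,a,b(0))$ is a triple with symbol $f$. We will repeatedly use
another consequence of the Jacobi identity (see \cite{Kac}):
\begin{quote}
$(*)$\ A Lie algebra generated by $h$ and two $\ad h$-stable subspaces $E_\pm$ with
$[E_+,E_-]\subset\C h$ is the sum of $\C h$ and the two subalgebras generated by $E_+$ and $E_-$.
\end{quote}

A Lie algebra is \emph{PI} if some nonzero multilinear Lie polynomial vanishes identically on it.
The following fact is well known (see \cite{Ra}).

\begin{lemma}\label{PI}
The Lie algebra of vector fields on a domain in $\C^d$ is PI.
\end{lemma}

\emph{Proof.} The multilinear Lie polynomials of degree $n$ form a space of dimension $(n-1)!$.
Evaluated on vector fields $v_1,\ldots,v_n$, each is a constant combination of the expressions
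$(\p^{\alpha_1}v_1^{k_1})\cdots(\p^{\alpha_n}v_n^{k_n})\,\p/\p w^{k}$ with $\sum|\alpha_i|=n-1$.
There are at most $d^{n+1}2^{n(d+1)}$ such expressions, which is less than $(n-1)!$ for large $n$.
\qed

\begin{lemma}\label{Transfer}
Let $(h,a,b)$ be a triple with symbol $\phi$, and let $\ell(t_0,t_1,\ldots)$ be a homogeneous Lie
polynomial. If $\ell(a_0,a_1,\ldots)=0$, then $\ell(X_\phi,X_{\phi'},\ldots)=0$.
\end{lemma}

\emph{Proof.} We use induction on the degree $n$. If $\ell=\sum c_it_i$, then bracketing with $b_j$
gives $\sum c_i\phi_{i+j}=0$ for all $j$, so $\sum c_i\phi^{(i)}=0$.

Let $n\ge2$. Adjoin to the free Lie algebra on the $t_i$ an element $h$ with $[h,t_i]=t_{i+1}$. Let
$\delta_j$ be the derivation of the free algebra into this larger one with
$\delta_jt_i=\phi_{i+j}h$. Then $\delta_j\ell$ is a Lie polynomial in the $t_i$ of degree $n-1$,
and $(\delta_j\ell)(a)=[\ell(a),b_j]=0$. By induction, $(\delta_j\ell)(X)=0$.

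On functions of $u,u_1,u_2,\ldots$ we have
\[
 [\p_u,X_\varphi]=X_{\varphi'},\qquad [X_\varphi,D]=\varphi(u)\p_u,\qquad X_\varphi u=0 .
\]
Therefore $[\ell(X),D]=\sum_j(u^j/j!)\,(\delta_j\ell)(X)=0$. A field that commutes with $D$ and
annihilates $u$ annihilates every $u_k$. So $\ell(X)=0$. \qed

\begin{Prop}\label{Two}
The symbol $\phi$ of a triple in a PI Lie algebra satisfies $\dim\M(\phi)\le2$.
\end{Prop}

\emph{Proof.} Suppose not. Take $\varphi_0,\varphi_1,\varphi_2\in\M(\phi)$ as in \eqref{jets}, and
define $Y_k$ as in Section \ref{SecChar}. Near $U=0$ we have
$Z_{\varphi_2}(U)=\int_0^xU^2+O(U^3)$. So for $k\ge1$ the field $[Y_k,Z_{\varphi_2}]$ vanishes at
$U=0$, and its linear part there is $v\mapsto(2/k!)\int_0^xx^kv$. This is a nonzero multiple of
the operator $T_{k+1}$, where
\[
 T_m\,x^j=\frac{x^{j+m}}{j+m}\qquad(m\ge2,\ j\ge1).
\]

Each $[Y_k,Z_{\varphi_2}]$ is a homogeneous Lie polynomial in $Z_\phi,Z_{\phi'},\ldots$. By Lemma
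\ref{Transfer}, these fields satisfy the given multilinear identity, say of degree $n$. Taking
linear parts reverses brackets, so the $T_m$ satisfy it too. Expand the identity as an associative
polynomial $\sum_\sigma c_\sigma t_{\sigma(n)}\cdots t_{\sigma(1)}$, in which some $c_\sigma$ is
nonzero. Substituting $t_i=T_{m_i}$ and applying the result to $x^j$ gives
\[
 \sum_{\sigma}c_\sigma\prod_{i=1}^n\frac1{j+m_{\sigma(1)}+\cdots+m_{\sigma(i)}}=0 .
\]
This holds for all large integers $j,m_1,\ldots,m_n$, hence as an identity of rational functions.
Fix a permutation $\tau$ and take successive residues along $j+m_{\tau(1)}=0$, $m_{\tau(2)}=0$,
\ldots, $m_{\tau(n)}=0$. Only the term $\sigma=\tau$ survives, so $c_\tau=0$ for every $\tau$.
This is a contradiction. \qed
\vskip 2mm

To treat the case $\dim\M(\phi)=2$, we build new triples from the given one. The next calculation
is the usual one for root strings.

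\begin{lemma}\label{String}
Suppose that $[e_i,\bar e_j]=\delta_{ij}h$ for $i,j=1,2$, and that $e_1,e_2,\bar e_1,\bar e_2$ are
eigenvectors of $\ad h$ with eigenvalues $\alpha,\beta,-\alpha,-\beta$. Put
\[
 p_k=(\ad e_1)^ke_2,\qquad \bar p_k=(\ad\bar e_1)^k\bar e_2,\qquad
 n_k=k\beta+\tbinom k2\alpha .
\]
Then $[p_k,\bar p_l]=0$ for $|k-l|\ge2$. For $k\ge1$, we have $[p_k,\bar p_k]=\kappa_kh$, where
\[
 \kappa_k=(\beta+k\alpha)\,n_2n_3\cdots n_k .
\]
\end{lemma}

\emph{Proof.} Work in the Lie algebra presented by these relations. It is $\Z^2$-graded, and
$[p_k,\bar p_l]$ has degree $(k-l,0)$. By $(*)$, this bracket vanishes for $|k-l|\ge2$, and we may
write $[p_k,\bar p_k]=\kappa_kh$ and $[p_k,\bar p_{k-1}]=\mu_ke_1$. By induction,
$[\bar e_1,p_k]=-n_kp_{k-1}$ and $[e_1,\bar p_k]=-n_k\bar p_{k-1}$. The Jacobi identity then gives
$\kappa_0=1$, $\mu_1=-\alpha$ and
\[
 \kappa_k=n_k\kappa_{k-1}-\mu_k\quad(k\geq1),\qquad
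 \mu_k=-\alpha\kappa_{k-1}+n_{k-1}\mu_{k-1}\quad(k\geq2).
\]
Since $n_k-n_{k-1}=\beta+(k-1)\alpha$, the solution is $\mu_k=-\alpha n_2\cdots n_k$ together with
the stated value of $\kappa_k$. \qed

\begin{theorem}\label{ThmTriple}
The symbol of a triple in a PI Lie algebra $\mathfrak L$ is of Type $\tD$, $\tL$, $\tS$ or $\tT$.
\end{theorem}

\emph{Proof.} By Proposition \ref{Two}, we may assume that $\dim\M(\phi)=2$. Let
$\mathfrak G\subset\mathfrak L[\lambda,\lambda^{-1}]$ be the graded subalgebra generated by
$h,\lambda a,\lambda^{-1}b$. It is PI, and $\mathfrak G_0=\C h$ by $(*)$. The left and right kernels
of the pairing $\mathfrak G_1\times\mathfrak G_{-1}\to\C h$ are $\ad h$-stable. By $(*)$, they
generate ideals that lie in positive and negative degrees, respectively. Divide $\mathfrak G$ by
these ideals. Then $h\ne0$ still, the spaces $\mathfrak G_{\pm1}$ are dual to each other, and
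$(\mathfrak G_1,\ad h)\cong(\M(\phi),\ed/\ed u)$. There are two cases.

\emph{Case 1: $\ad h$ has eigenvalues $\alpha\ne\beta$ on $\mathfrak G_1$.} Dual eigenbases of
$\mathfrak G_{\pm1}$ satisfy the hypotheses of Lemma \ref{String}. We may assume that $\alpha\ne0$.
Suppose that $2\beta/\alpha$ is not a negative integer. Then $n_k\ne0$ for $k\ge2$, so
$\kappa_k\neq0$ for large $k$. For such $k$,
\[
 (h,\ p_k+p_{k+2}+p_{k+4},\ \bar p_k+\bar p_{k+2}+\bar p_{k+4})
\]
is a triple with symbol $\sum_{j=k,k+2,k+4}\kappa_je^{(\beta+j\alpha)u}$. This contradicts
Proposition \ref{Two}. So $2\beta/\alpha$ is a negative integer, and by symmetry so is
$2\alpha/\beta$. Their product is $4$, whence $\beta/\alpha\in\{-1,-2,-\frac12\}$. Thus $\phi$ is
of Type $\tS$ or $\tT$.

\emph{Case 2: $\ad h$ is a Jordan block with eigenvalue $\alpha$.} If $\alpha=0$, then $\phi$ is of
Type $\tL$. Suppose that $\alpha\ne0$. In suitable dual bases, the relations are those of Lemma
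\ref{String} with $\beta=\alpha$, except that
\[
 [h,e_2]=\alpha e_2+\epsilon e_1,\qquad [h,\bar e_1]=-\alpha\bar e_1-\epsilon\bar e_2,
\]
where $\epsilon=1$. We claim that still $[p_3,\bar p_3]=\kappa_3h=72\alpha^3h$. To see this, regard
$\epsilon$ as an indeterminate and work in the Lie algebra over $\C[\epsilon]$ presented by the
relations. By $(*)$ and Lemma \ref{String}, $[p_3,\bar p_3]-\kappa_3h$ lies in
$\epsilon\,\C[\epsilon]h$. The relations are homogeneous if $e_2$ and $\epsilon$ have degree $1$,
$\bar e_2$ has degree $-1$, and the other generators have degree $0$. The difference has degree
$0$, so it vanishes.

On $\mathfrak G_4$, the operator $\nu=\ad h-4\alpha$ acts as the derivation $e_2\mapsto e_1$,
$e_1\mapsto0$. For $q=(\ad e_2)^3e_1$, we find $\nu^2q=-2p_3$ and $\nu^3q=0$. Hence
$(h,q,\bar p_3)$ is a triple with symbol $e^{4\alpha u}(-\kappa_3u^2+c_1u+c_0)$. This again
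contradicts Proposition \ref{Two}. \qed

\begin{corollary}\label{LevelZero}
If $f$ is of Type $\tN$, then every irreducible extension of $\E_f$ of level $0$ has rank $0$.
\end{corollary}

\emph{Proof.} By Lemma \ref{Normal}, Lemma \ref{PI} and Theorem \ref{ThmTriple}, we have $V=0$.
Now apply Lemma \ref{Leaves}(iii). \qed

\section{Extensions of Type $\tN$ Equations}\label{SecExt}

Throughout this section, $f$ is of Type $\tN$.

\subsection{Conservation laws}
The first statement is essentially known. We derive it from Theorem \ref{ZSthm} because we must
allow explicit dependence on $x$ and $y$.

\begin{Prop}\label{LocalCL}
Every conservation law $\omega$ on $\E_f$ is the sum of an exact one and a constant combination of
the three in \eqref{PQR}.
\end{Prop}

\emph{Proof.} On $(\E_f)_\omega$ write $V=\psi\,\p_t$ and $\Omega_{jk}=\ell_{jk}\p_t$, where $\psi$
and $\ell_{jk}$ are functions on $\E_f$. Put $L=D\bD-f'$. By \eqref{B4}, we have $L\psi=0$,
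$\psi_u=0$ and $\p\psi/\p u_k=\ell_{k0}$. Apply \eqref{B3} and Lemma \ref{LocalInv}, with
descending induction on $j+k$. This shows that each $\ell_{jk}$ is a polynomial in
$y,u_1,u_2,\ldots$ with coefficients depending on $x$. Using the mirror statement too, we get
\[
 \psi=\psi^++\psi^-+\psi^0(x,y).
\]
Here $\psi^+$ is a polynomial of this kind in which every monomial involves some $u_k$, and
$\psi^-$ satisfies the mirror condition. Since $L\psi^+=-L\psi^--L\psi^0$, the function $L\psi^+$
does not involve $u_1,u_2,\ldots$.

Give $y$ weight $1$, and give $x,u$ weight $0$. Suppose that the top homogeneous part $\psi_n$ of
$\psi^+$ has weight $n\ge2$. The part of $L\psi^+$ of weight $n$ is
$(D-\p_x)\bD\psi_n-f'\psi_n$. Each of its monomials involves some $u_k$, so it vanishes. Fixing a
generic value of $x$ in $\psi_n$, we obtain a nonzero homogeneous solution $\chi$ of $L\chi=0$ that
is independent of $x$. Its last nonzero $y$-derivative $\chi_0$ is a homogeneous polynomial
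solution in $u_1,u_2,\ldots$, of weight $m\ge1$.

Suppose that $m\ge2$. Then $\chi_0$ is not a multiple of $u_1^m$, because $L(u_1^m)$ contains the
term $m(m-1)fu_1^{m-2}u_2$. This contradicts Theorem \ref{ZSthm}. Suppose that $m=1$. Then the
preceding $y$-derivative of $\chi$ is a nonzero multiple of $yu_1+c_1u_2+c_2u_1^2$. The coefficient
of $u_2$ in $L$ of this expression is $1+2c_2f\ne0$, which is again a contradiction.

Therefore $\psi^+=c(x)u_1$, and likewise $\psi^-=\bar c(y)\bar u_1$. Now $L\psi=0$ reads
\[
 (c'+\bar c')f+\psi^0_{xy}=\psi^0f' .
\]
Suppose that $\psi^0\ne0$. Since $1$ and $f$ are linearly independent, $k=(c'+\bar c')/\psi^0$ and
$k_0=\psi^0_{xy}/\psi^0$ are constants, and $f'=kf+k_0$. If $k=0$, then $f$ is affine. If $k\neq0$,
then $\psi^0_{xy}=0$, so $k_0=0$ and $f$ is of Type $\tD$. Both are excluded. Hence $\psi^0=0$ and
$c'+\bar c'=0$.

Thus $\psi$ is a constant combination of $u_1$, $-\bar u_1$ and $xu_1-y\bar u_1$. By \eqref{onA},
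these are the functions $\psi$ belonging to $P,Q,R$. After subtracting the corresponding
combination from $\omega$, we have $V=0$. Then $\omega$ is exact by Lemma \ref{Leaves}(iii). \qed

\begin{Prop}\label{AiryCL}
Every conservation law on $\A$ is exact.
\end{Prop}

\emph{Proof.} Suppose not, and choose a non-exact $\omega$ for which the level $n$ of
$\A_\omega\to\E_f$ is minimal. Note that $n\ge1$. By \eqref{lifts}, on $\A_\omega$ we have
\[
 \Omega_{jk}=\Omega^{\A}_{jk}+\ell_{jk}(\omega)\,\p_t ,
\]
where $\Omega^\A_{jk}$ is the corresponding field on $\A$, and $\ell_{jk}$ is a linear differential
operator that commutes with $\p_P,\p_Q,\p_R$. We proceed in three steps.

\emph{Step 1. The fields $\p_P,\p_Q,\p_R$ lift to vertical symmetries of $\A_\omega$ that commute
with $\p_t$.} Suppose that $n\ge2$, and let $z$ be one of the three fields. For $j+k=n$, the
function $\ell_{jk}(\omega)$ depends only on $x$, by \eqref{B3} and Lemma \ref{Inv}. So
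$\ell_{jk}(z\omega)=0$, and the mirror statement holds as well. Thus $\A_{z\omega}$ has level less
than $n$. By minimality, $z\omega=(D\sigma)\ed x+(\bD\sigma)\ed y$ for some function $\sigma$ on
$\A$. Then $z+\sigma\p_t$ is the required lift.

Suppose that $n=1$. Then $\Omega_{10}$ commutes with $\bD$ and projects to $\zeta$. Hence
$(\ad D)^2\Omega_{10}$ is a multiple of $\p_t$ that commutes with $\bD$. By Lemma \ref{Inv}, it
equals $c''(x)\p_t$ for some $c(x)$. Put $\eta=\Omega_{10}-c(x)\p_t$. Then $[D,\eta]$ and
$\eta-x[D,\eta]$ are vertical symmetries that lift $\p_R$ and $\p_P$. The mirror argument lifts
$\p_Q$.

\emph{Step 2. The lifts $z_P,z_Q,z_R$ commute.} Since $\A$ is irreducible, their brackets are
constant multiples of $\p_t$. Put $\xi=z_P+xz_R$ and $\bar\xi=z_Q+yz_R$, and write
\[
 \Omega_{10}=\xi+\sigma\p_t,\qquad \bar\Omega_{10}=\bar\xi+\bar\sigma\p_t ,
\]
where $\sigma,\bar\sigma$ are functions on $\A$. The fields $\xi$, $\p_t$ and, by \eqref{B2},
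$\Omega_{10}$ commute with all $\bp_k$. So $\bp_k\sigma=0$ for all $k$, and hence
$\bar\xi\sigma=\bar\Omega_{10}\sigma=0$. Also, $\bar\xi$ commutes with $\p_0$ and $\p_1$, hence
with $\Omega_{10}$. It follows that
\[
 0=[\xi,\bar\xi]=[z_P,z_Q]+y[z_P,z_R]+x[z_R,z_Q].
\]
So all three brackets vanish.

\emph{Step 3.} By Step 2, there is a function $\tau$ on $\A$ such that $z_P,z_Q,z_R$ annihilate
$t-\tau$. They also annihilate $D(t-\tau)$ and $\bD(t-\tau)$, which are therefore functions on
$\E_f$. So $\omega$ differs by an exact term from a conservation law on $\E_f$. The latter is exact
on $\A$ by Proposition \ref{LocalCL}. This is a contradiction. \qed

\subsection{Classification}

\begin{theorem}\label{ThmExt}
Let $f$ be of Type $\tN$. Every irreducible extension $N$ of $\E_f$ has rank $r\le3$, and it is
obtained by adjoining to $\E_f$ exactly $r$ independent constant combinations of $P,Q,R$.
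\end{theorem}

\emph{Proof.} We first construct a morphism $\A\to N$ by induction on $r$. The case $r=0$ is
trivial. If $r>0$, then $N$ has positive level by Corollary \ref{LevelZero}. So it has a vertical
symmetry $z\neq0$ by Lemma \ref{Central}. Write $N=(N/z)_\omega$. By induction, there is a morphism
$\A\to N/z$. The pullback of $\omega$ is exact by Proposition \ref{AiryCL}, and a potential for it
lifts the morphism to $N$.

By Lemma \ref{Leaves}(ii), this morphism is a submersion. The tangent spaces to its fibres form a
subbundle of $\operatorname{span}(\p_P,\p_Q,\p_R)$ that is stable under $\ad D$ and $\ad\bD$. The
entries of its reduced echelon basis are then first integrals on $\A$, hence constants. \qed

\begin{corollary}\label{CorLax}
Let $f$ be of Type $\tN$. Let $D\Psi=A\Psi$, $\bD\Psi=B\Psi$ be a compatible linear system, where
$A,B$ are square matrices of functions on $\E_f$ of any order. Then it has a fundamental solution
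\[
 \Psi=\Psi_0\exp(PC_1+QC_2+RC_3),
\]
where $\Psi_0$ is a function on $\E_f$ and $C_1,C_2,C_3$ are commuting constant matrices.
\end{corollary}

\emph{Proof.} The linear system defines an extension $\E_f\times\mathrm{GL}(n,\C)$. Theorem
\ref{ThmExt}, applied to a leaf, gives an invertible solution $\Psi$ on $\A$. Its derivatives with
respect to $P,Q,R$ are also solutions. Since $\A$ is irreducible, they equal $\Psi C_1$,
$\Psi C_2$, $\Psi C_3$ with $C_i$ constant. Equality of mixed partial derivatives shows that the
$C_i$ commute. \qed

\section{Types $\tD$, $\tL$, $\tS$ and $\tT$}\label{SecTypes}

We now show that the type is a B\"acklund invariant. The variables of a second equation $\E_g$
will be written $\tilde x,\tilde y,\tilde u$.

\begin{lemma}\label{CharInv}
Let $N$ be an irreducible B\"acklund transformation relating $\E_f$ and $\E_g$, where $f$ is not of
Type $\tD$. Then $g$ is not of Type $\tD$. After exchanging $\tilde x$ and $\tilde y$ if needed, we
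have $\tilde x=\tilde x(x)$ and $\tilde y=\tilde y(y)$.
\end{lemma}

\emph{Proof.} Let $E=\alpha D+\beta\bD\neq0$. If $\alpha\beta\ne0$, then the forms
$\theta_0,\theta_1,\delta\bar u_1,\delta w$ generate all contact forms under $\Lie_E$. If
$\alpha\beta=0$, then no finite set of forms does so. For instance, $\Lie_D$ does not raise the
order in the $\bar u_k$ beyond a fixed bound. So the pair of lines spanned by $D$ and $\bD$ depends
only on the plane field of $N$, and it is the same for both equations. Lemma \ref{Inv} now gives
the last claim. If $g=ce^{k\tilde u}$, then $\tilde u_2-\frac k2\tilde u_1^2$ and $\tilde x$ are
independent invariants of one of these lines, contrary to Lemma \ref{Inv}. \qed

\subsection{Model triples}
For Type $\tL$, translate $u$ so that $f=cu$. Then \eqref{NFrel} is solved by
\[
 h=\sum_{i=1}^ne^{\lambda_ix+cy/\lambda_i}\frac{\p}{\p w_i},\qquad a=\p_x,\qquad
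 b(u)=\p_y+u\,[\p_y,h],
\]
where the $\lambda_i$ are distinct and nonzero. These fields generate a solvable Lie algebra. The
resulting extension has rank $n$. It is irreducible, because the fields $(\ad D)^kh$ span the
fibres.

For Types $\tS$ and $\tT$, let $E_{ij}$ denote the matrix units, and take
\[
\begin{array}{llll}
 \fs=\fsl_2: & h=\frac k2\operatorname{diag}(1,-1), & e_1=E_{12}, & e_2=E_{21};\\[2pt]
 \fs=\fsl_3: & h=k\operatorname{diag}(1,0,-1), & e_1=E_{12}+E_{23}, & e_2=E_{31}.
\end{array}
\]
Let $\bar e_i$ be the multiple of the transpose of $e_i$ for which $[e_i,\bar e_i]=h$. Then
$[e_i,\bar e_j]=\delta_{ij}h$. With $a=e_1+e_2$ and $b=c_1\bar e_1+c_2\bar e_2$, we obtain a triple
in $\fs$ with symbol $f$. In both cases, $e_1$ and $e_2$ generate $\fs$, and $a$ is not nilpotent.

\begin{lemma}\label{Large}
Let $N$ be an irreducible extension of $\E_f$. If $f$ is of Type $\tL$, then $N$ has irreducible
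extensions of arbitrarily large rank. If $f$ is of Type $\tS$ (respectively, $\tT$), then $N$ has an
irreducible extension whose vertical symmetries contain $\fsl_2$ (respectively, $\fsl_3$).
\end{lemma}

\emph{Proof.} Let $r$ be the rank of $N$, and let $\mathcal P$ be any irreducible extension of
$\E_f$. By Lemma \ref{Leaves}, a generic leaf $N'$ of the fibre product $N\times_{\E_f}\mathcal P$
submerses onto both $N$ and $\mathcal P$. So it has codimension at most $r$. For Type $\tL$, it
suffices to take for $\mathcal P$ the extension above, with $n$ large.

For Types $\tS$ and $\tT$, let $G$ be a Lie group with Lie algebra $\fs$, and let $n>r$. Define
$\mathcal P=\E_f\times G^n$ by Lemma \ref{Normal}, using on the $i$-th factor the left-invariant
fields $h$, $\lambda_ia$ and $\lambda_i^{-1}e^{-u\ad h}b$. Here the $|\lambda_i|$ are distinct and
nonzero. Bracketing $V$ with $D$, and then with $V$, we see that $\Delta$ contains
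$(\lambda_ie_1)_i$ and $(\lambda_ie_2)_i$.

These two elements generate a subalgebra of $\fs^n$ that maps onto each factor. It also maps onto
each pair of factors. Otherwise, by Goursat's lemma, an automorphism of $\fs$ would send
$\lambda_ia$ to $\lambda_ja$ with $i\neq j$, which the eigenvalues of $\ad a$ forbid. Since $\fs$
is simple, the subalgebra is all of $\fs^n$. So $\mathcal P$ is irreducible.

The right-invariant fields form an algebra $\fs^n$ of vertical symmetries of the fibre product over
$N$. It acts on the space of leaves, so the subalgebra $\mathfrak k$ tangent to $N'$ has codimension
at most $r$. This codimension is the sum over $j$ of the codimensions in $\fs$ of the $j$-th
projection of $\mathfrak k\cap(\fs^j\times0)$. Since $n>r$, one of these projections is onto. By
Levi's theorem, $\mathfrak k$ contains a copy of $\fs$. \qed

\begin{lemma}\label{Small}
Suppose that $f$ is not of Type $\tD$ and is the symbol of a triple in a Lie algebra
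$\hat{\mathfrak L}$. Let $\fs$ be a finite-dimensional simple Lie algebra of vertical symmetries of
an irreducible extension $N$ of $\E_f$. Then $\fs$ satisfies every multilinear identity of
$\hat{\mathfrak L}$.
\end{lemma}

\emph{Proof.} If a vertical symmetry $z\ne0$ commutes with $\fs$, then $\fs$ descends faithfully to
$N/z$. So we may assume that there is no such $z$. By Lemma \ref{Central}, every vertical field that
commutes with $\fs$ and with one of $D,\bD$ is zero. In particular, $N$ has level $0$. In the
notation of Lemma \ref{Normal}, $\fs$ consists of fields on $W$ that commute with $h,a,b(u)$.

Let $\mathfrak U$ be the Lie algebra presented by generators $h,a,b$ and the relations of a triple
with symbol $f$. Grade it by $\deg a=1$, $\deg b=-1$, $\deg h=0$. Then $\mathfrak U_0=\C h$ by
$(*)$. Let $\mathfrak U'$ be the ideal generated by $h$. Let $\rho$ and $\hat\rho$ be the
homomorphisms from $\mathfrak U$ to the vector fields on $W$ and to $\hat{\mathfrak L}$. The fields
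in $\rho(\mathfrak U')$ are vertical.

We claim that if $q\in\mathfrak U'$ is homogeneous of degree $n$ and $\hat\rho(q)=0$, then
$\rho(q)=0$. This is clear for $n=0$, and we use induction on $|n|$. If $n>0$, then
$\rho([q,b_j])=0$ for all $j$. So $\rho(q)$ commutes with $b(u)$, hence with $\bD$, and it vanishes.
If $n<0$, then $q$ is a Lie polynomial in the $b_j$. Let $q(u)$ be the same polynomial in the
derivatives $b^{(j)}(u)$. Then $q'(u)=-[h,q(u)]$, so the derivatives of $q(u)$ at $0$ are the fields
$\rho((-\ad h)^iq)$. By induction, these commute with $a$. Hence
$[D,q(u)]=[a,q(u)]+u_1(q'(u)+[h,q(u)])=0$, and $q(u)$ vanishes. This proves the claim.

It follows that $\rho(\mathfrak U')$ satisfies every multilinear identity of $\hat{\mathfrak L}$.
Together with $D,\bD,\p_k,\bp_k$, it spans an involutive distribution. So, by irreducibility, it is
transitive on the fibres. Let $w_0\in W$ be generic. A nonzero element of $\fs$ commutes with a
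transitive algebra on $W$, so it does not vanish at $w_0$. Consider the fields
$v\in\rho(\mathfrak U')$ such that $v(w_0)=-\sigma(v)(w_0)$ for some $\sigma(v)\in\fs$. For two such
fields,
\[
 [v,v']+[\sigma(v),\sigma(v')]=[v+\sigma(v),v'+\sigma(v')]
\]
vanishes at $w_0$. So they form a subalgebra, and $\sigma$ is a homomorphism from it onto $\fs$.
\qed

\subsection{B\"acklund classes}

\begin{theorem}\label{ThmTypes}
Two $f$-Gordon equations that are related by a B\"acklund transformation, of any rank and order,
have the same type. Conversely, any two equations of the same type $\tD$, $\tL$, $\tS$ or $\tT$ are
B\"acklund-related.
\end{theorem}

\emph{Proof.} Let $N$ relate $\E_f$ and $\E_g$. We may assume that $N$ is irreducible and, by Lemma
\ref{CharInv}, that neither equation is of Type $\tD$. An irreducible extension of $N$ is an
irreducible extension of $\E_g$, and its vertical symmetries over $N$ are vertical over $\E_g$.

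Suppose that $f$ is of Type $\tS$ or $\tT$. By Lemma \ref{Large}, some irreducible extension of
$\E_g$ has $\fsl_2$ or $\fsl_3$, respectively, among its vertical symmetries. Then $g$ is not of
Type $\tN$, since by Theorem \ref{ThmExt} the vertical symmetries would commute. Nor is $g$ of Type
$\tL$, by Lemma \ref{Small} and the solvable model.

The identity $[(\ad s)^3t,(\ad s)t]=0$ holds in $\fsl_2$, where $(\ad s)^3$ is a multiple of
$\ad s$. It fails in $\fsl_3$ for $t=E_{12}+E_{23}$ and a generic diagonal $s$. Apply Lemma
\ref{Small} to its polarization. This shows that $g$ is not of Type $\tS$ when $f$ is of Type $\tT$.
By symmetry in $f$ and $g$, Types $\tS$ and $\tT$ are each preserved.

Finally, if $f$ is of Type $\tL$, then $\E_g$ has irreducible extensions of rank greater than $3$,
by Lemma \ref{Large}. So $g$ is not of Type $\tN$. This proves the first assertion.

Two equations of the same type $\tL$, $\tS$ or $\tT$ differ by a complex affine change of
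variables. An equation of Type $\tD$ is point equivalent to the wave equation or to the Liouville
equation, and these two are related by the classical transformation (see \cite{CI09}). \qed

\section{Transformations of Type $\tN$ Equations}\label{SecRigid}

\subsection{Rigidity}

\begin{theorem}\label{ThmRigid}
Let $f$ be of Type $\tN$, and let $N$ be an irreducible B\"acklund transformation relating $\E_f$
and $\E_g$. After exchanging $\tilde x$ and $\tilde y$ if needed, there are constants such that
\begin{equation}\label{affine}
 \tilde x=a_1x+a_0,\qquad \tilde y=b_1y+b_0,\qquad \tilde u=c_1u+c_0
\end{equation}
on $N$, and $c_1f(u)=a_1b_1\,g(c_1u+c_0)$.
\end{theorem}

\emph{Proof.} By Theorem \ref{ThmTypes}, $g$ is of Type $\tN$. By Theorem \ref{ThmExt}, we may
replace $N$ by $\A_f$. This is an irreducible extension of $\E_g$, hence a quotient of $\A_g$. Then
$\A_g$ is an irreducible extension of $\E_f$, so it has rank at most $3$ over $\E_f$. Therefore
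$\A_g=\A_f$. By Lemma \ref{CharInv}, we may assume that $\tilde x=\tilde x(x)$ and
$\tilde y=\tilde y(y)$. We now use $P,Q,\Pi$ as fibre coordinates on $\A_f$, so that
$\p_0=\p_u+u_1\p_P$.

\emph{Step 1. The function $\tilde u$ does not involve $u_k,\bar u_k$ for $k\ge1$.} For $k\geq0$,
let $\Theta_k$ be the space of contact forms that annihilate $\p_j$ for all $j\ge k$. Define
$\tilde\Theta_k$ in the same way from $\A_g$. For a contact form $\vartheta$, \eqref{lifts} gives
$(\Lie_D\vartheta)(\p_{j+1})=D(\vartheta(\p_{j+1}))+\vartheta(\p_j)$. Hence
\begin{equation}\label{down}
 \Theta_k=\{\vartheta\in\Theta_{k+1}:\Lie_D\vartheta\in\Theta_{k+1}\}\qquad(k\ge0).
\end{equation}
For $k\ge1$, the space $\Theta_k$ is spanned by $\delta P,\delta Q,\delta\Pi$, all
$\delta\bar u_j$, and the $\theta_j$ with $j<k$. It is stable and finitely generated under
$\Lie_{\bD}$, and $\Theta_{k+1}=\Theta_k+\Lie_D\Theta_k$ contains it with codimension $1$. These
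statements depend only on the lines spanned by $D$ and $\bD$, so they hold for $\tilde\Theta_k$ as
well. In particular, each member of either filtration is contained in a member of the other.

Choose $k\geq1$ with $\tilde\Theta_k\supset\Theta_1$. The \emph{order} of a contact form
$\vartheta\notin\Theta_1$ is the largest $j$ with $\vartheta(\p_j)\neq0$. Let $S$ consist of $0$ and
the orders that occur in $\tilde\Theta_k$. Then $|S|=1+\dim\tilde\Theta_k/\Theta_1$. The
corresponding set for $\tilde\Theta_{k+1}$ has $|S|+1$ elements and contains $S\cup(S+1)$. So $S$ is
an interval $\{0,\ldots,l-1\}$, which means that $\tilde\Theta_k=\Theta_l$. By \eqref{down},
$\tilde\Theta_{k-i}=\Theta_{l-i}$ for $0\leq i\le\min(k,l)$.

For $j\geq1$, the spaces $\Theta_j$ and $\tilde\Theta_j$ are spanned by forms $\delta\varphi$. This
is false for $\Theta_0$. Indeed, if $\delta\varphi\in\Theta_0$, then $\varphi$ is annihilated by
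$[\p_1,\p_0]=\p_P$, whereas $\delta P-u_1\theta_0\in\Theta_0$ does not annihilate $\p_P$. It is
equally false for $\tilde\Theta_0$. Hence $k=l$, and $\delta\tilde u\in\Theta_1\setminus\Theta_0$.
Together with the mirror statement, this gives $\tilde u=\tilde u(x,y,u,P,Q,\Pi)$ and
$\p_0\tilde u\ne0$.

\emph{Step 2. The potentials do not occur.} Put $m=\tilde x'(x)\tilde y'(y)$, so that
\begin{equation}\label{eqg}
 \bD D\tilde u=m\,g(\tilde u).
\end{equation}
Apply $\p_1$ and use \eqref{lifts} and \eqref{B1}. We get $\bD(\p_0\tilde u)=0$. By Lemma
\ref{Inv}, $\tilde u_u+u_1\tilde u_P$ is a function of $x$. Likewise,
$\tilde u_u+\bar u_1\tilde u_Q$ is a function of $y$. Therefore
$\tilde u=c_1u+\varphi(x,y,\Pi)$ with a constant $c_1\ne0$, and \eqref{eqg} becomes
\[
 c_1f+\varphi_\Pi F+\varphi_{\Pi\Pi}PQ+\varphi_{y\Pi}P+\varphi_{x\Pi}Q+\varphi_{xy}
 =m\,g(c_1u+\varphi).
\]
The right side does not involve $P$ or $Q$, so $\varphi_\Pi$ is constant. Then the left side does
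not involve $\Pi$. Since $g'\neq0$, it follows that $\varphi_\Pi=0$.

\emph{Step 3. The remaining point transformation is affine.} We now have
\begin{equation}\label{point}
 c_1f(u)+\varphi_{xy}=m\,g(c_1u+\varphi),\qquad f'(u)=m\,g'(c_1u+\varphi).
\end{equation}
Suppose that $\varphi$ is not constant. Logarithmic differentiation of the second equation in $x$
or $y$ shows that $g''/g'$ is constant. Since $g$ is of Type $\tN$, this gives
$g=\gamma e^{k\tilde u}+\gamma_0$ with $k\gamma\gamma_0\neq0$. Then $me^{k\varphi}$ is constant, so
$\varphi_{xy}=0$. The first equation now shows that $m\gamma_0$ is constant, and hence so is
$\varphi$, a contradiction. Thus $\varphi$ is constant. By \eqref{point}, so is $m$, and therefore
so are $\tilde x'$ and $\tilde y'$. \qed
\vskip 2mm

Call a B\"acklund transformation between $f$-Gordon equations \emph{trivial} if, on each generic
leaf, $\tilde x,\tilde y,\tilde u$ are functions of $x,y,u$. Equations of Types $\tD$, $\tL$, $\tS$
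and $\tT$ have classical nontrivial auto-B\"acklund transformations (see \cite{MS,RS}). So we have
proved the following result.

\begin{corollary}\label{CorAuto}
The equation $u_{xy}=f(u)$ has a nontrivial auto-B\"acklund transformation, of some rank and order,
if and only if $f$ is of Type $\tD$, $\tL$, $\tS$ or $\tT$.
\end{corollary}

\subsection{Symmetry reduction}
Let $f$ be of Type $\tN$. Let $\mathfrak g_f$ be the Lie algebra of vector fields on $\A$ that
preserve the plane field and send $x,y,u$ to affine functions $a_1x+a_0$, $b_1y+b_0$, $c_1u+c_0$.
For such a field, the equation \eqref{fG} forces
\[
 (c_1u+c_0)f'=(c_1-a_1-b_1)f .
\]
The elements that annihilate $x,y,u$ are the combinations of $\p_P,\p_Q,\p_R$, which add affine
functions of $x,y$ to $\Pi$. So $\mathfrak g_f$ is spanned by these three fields, the two
translations, the Lorentz boost, and at most one scaling. The scaling can occur only when $f$ is a
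multiple of a power of $u-\text{const}$.

\begin{theorem}\label{ThmQuot}
Let $f$ be of Type $\tN$, and let $N$ be an irreducible B\"acklund transformation relating $\E_f$
to an arbitrary system $\tilde\E$. Then there are subalgebras
$\mathfrak k\subset\mathfrak h\subset\mathfrak g_f$, with
$\mathfrak k\subset\operatorname{span}(\p_P,\p_Q,\p_R)$, such that
\[
 N=\A/\mathfrak k,\qquad \tilde\E=\A/\mathfrak h,
\]
and both maps of the transformation are the natural projections.
\end{theorem}

\emph{Proof.} Theorem \ref{ThmExt} gives $N=\A/\mathfrak k$, so $\A\to\tilde\E$ is an extension.
Let $K$ be the bundle of vectors tangent to its fibres. Bracketing with lifted vector fields from
$\tilde\E$ defines a flat connection on $K$ along the planes. This makes the total space of $K$ an
extension of $\A$, hence of $\E_f$. Its generic leaves submerse onto $\A$ and, by Theorem
\ref{ThmExt}, have rank at most $3$ over $\E_f$. So they are graphs of parallel sections.

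Thus $K$ has a frame of parallel sections, that is, of vertical symmetries of $\A\to\tilde\E$.
Their structure functions are first integrals on $\A$, hence constants. So they span a Lie algebra
$\mathfrak h$ whose orbits are the fibres. It contains $\mathfrak k$, whose elements are parallel
sections of $K$.

An element of $\mathfrak h$ is a vector field along finite-dimensional fibres that involves finitely
many coordinates. So it has a local flow $\Phi_t$, which preserves the planes. Let
$\pi:\A\to\E_f$ be the projection. The pair $(\pi,\pi\circ\Phi_t)$ is an irreducible B\"acklund
transformation from $\E_f$ to itself. By Theorem \ref{ThmRigid}, $\Phi_t$ acts on $x,y,u$ as in
\eqref{affine} for small $t$. Differentiating at $t=0$ gives $\mathfrak h\subset\mathfrak g_f$. \qed

\begin{remark}
Theorem \ref{ThmQuot} says that, for Type $\tN$, the construction of Anderson and Fels
\cite{AF12,AF15} accounts for every B\"acklund transformation. It applies, for example, to
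$u_{xy}=u^3-u$ and to $u_{xy}=\sin u+c\sin2u$ with $c\ne0$. We have not classified the individual
transformations within Types $\tD$, $\tL$, $\tS$ and $\tT$, nor the real forms of these four classes.
\end{remark}

\end{document}
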